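\documentclass[11pt,onecolumn,romanappendices,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\supp}{supp}
\newcommand{\om}{\omega}

\begin{document}
\title{Adaptive Randomness Extraction with a Limited Number of Untrusted Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lower bounds are proved on the number of untrusted, non-communicating quantum devices needed to extract a random bit from a single weak source. The bounds allow the devices to be reused and the answers of one device to determine the queries to another. Every protocol with $d$ devices and an $n$-bit source is shown to require min-entropy $k\ge (n-O(1))/2^{d-1}$. Hence no constant number of devices suffices for general weak sources, which answers a question left open by Chung, Shi, and Wu. If each device is queried at most $T$ times, then $\Omega\big(n/(k\log(2+T/k))\big)$ devices are necessary, so efficient protocols for polynomially small entropy rates need polynomially many devices. The proofs combine local orthogonality with a coloring argument and an exchange argument. Below either threshold, the entire experiment is shown to have a classical simulation. A Bell test is also constructed, which shows that the min-entropy needed to rule out two classical devices is $n/2\pm O(1)$.
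\end{abstract}

\section{Introduction}
Consider the randomness extraction system shown in Figure~\ref{fig:model}. A deterministic controller reads an $n$-bit string $X$ from a weak source, about which it knows only that no value has probability larger than $2^{-k}$. It questions $d$ untrusted quantum devices, which may share entanglement but cannot communicate, and then either aborts or outputs a bit $Z$. The bit should be nearly uniform for every such source and every choice of devices. Without the devices, this is impossible even for $k=n-1$~\cite{SV,CG}. With several devices, the controller can use $X$ to run Bell tests and can take its randomness from the answers.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[>=stealth]
\node[draw,minimum width=7cm,minimum height=0.8cm] (C) at (0,0) {Controller};
\node (X) at (-5,0) {$X$};
\node (Z) at (5.6,0) {$Z$ or abort};
\draw[->] (X) -- (C);
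\draw[->] (C) -- (Z);
\node[draw,minimum height=0.7cm] (A) at (-2.6,-1.6) {Device $1$};
\node[draw,minimum height=0.7cm] (B) at (-0.4,-1.6) {Device $2$};
\node at (1.1,-1.6) {$\cdots$};
\node[draw,minimum height=0.7cm] (D) at (2.6,-1.6) {Device $d$};
\draw[<->] (A) -- (-2.6,-0.4);
\draw[<->] (B) -- (-0.4,-0.4);
\draw[<->] (D) -- (2.6,-0.4);
\end{tikzpicture}
\caption{Randomness extraction with untrusted devices.}\label{fig:model}
\end{figure}

Since the devices must be shielded from one another, their number is a basic cost of such a system. For Santha--Vazirani sources, in which every bit is somewhat unpredictable given the earlier bits, extraction was first achieved in~\cite{CR,Gallego}, and a constant number of devices is known to suffice~\cite{Brandao,KAF}. For general sources, Chung, Shi, and Wu~\cite{CSW} gave a protocol that runs many Bell tests on separate groups of devices; see also~\cite{Bouda}. For $k=n^{a}$ it uses polynomially many devices. Plesch and Pivoluska~\cite{PP1} showed that three devices suffice when the entropy rate exceeds a fixed constant. Whether the number of devices can be reduced to a constant for general sources is asked in~\cite{CSW,Brandao,KAF,PP2}.

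Two negative results are known. Thinh, Sheridan, and Scarani~\cite{TSS} showed that a repeated Bell test whose settings are read directly from the source is inconclusive below a certain entropy rate. A result of Miller, reported in~\cite[Sec.~6]{CSW}, gives a lower bound on the number of devices when they may communicate between rounds. As noted there, it leaves the case of non-communicating devices open. In that case the controller may encode the source, hide parts of it from each device, and use the answers from one block of queries as keys or seeds for the next. The last technique is very effective when a uniform seed is available. It yields unbounded randomness expansion with a constant number of devices~\cite{CY,MS,CSW}, whereas natural non-adaptive protocols have bounded expansion~\cite{CVY}.

This paper shows that none of these techniques reduces the number of devices to a constant. We prove that every protocol needs at least about $\log(n/k)$ devices, and that every polynomial time protocol needs $\Omega(n/(k\log n))$ devices. In both cases the attack uses deterministic devices and a source that is independent of them. Our starting point is the local orthogonality inequality~\cite{LO,CSWgraph}, applied to the complete runs of an adaptive protocol. The first bound then follows from a coloring argument of Gy\'arf\'as~\cite{Gyarfas} for intersections of comparability graphs. The second requires a different argument, which splits the runs into two large parts by means of an optimal coupling.

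We also show that, below these thresholds, the entire experiment has a local hidden variable model with limited measurement independence in the sense of~\cite{BG,TSS}. In the other direction, we build on work of Arkhipov~\cite{Arkhipov} to construct a Bell test that rules out such models when $k$ exceeds $n/d+O(d)$. For two devices, the two thresholds agree up to an additive constant.

Section~\ref{sec:def} defines the model, and Section~\ref{sec:main} states and discusses the results. Sections~\ref{sec:p1} to~\ref{sec:p4} contain the proofs.

\section{Problem Definition}\label{sec:def}
Throughout, $d\ge2$, $T\ge1$, and $k\ge1$ are integers, $[a:b]=\{a,\ldots,b\}$, and logarithms are to base 2.

An $(n,d,T)$ \emph{protocol} consists of finite query and answer alphabets and a deterministic controller. On input $x\in\{0,1\}^n$, the controller repeatedly selects a device $i\in[1:d]$, sends it a query, and records the answer. The device and the query may be arbitrary functions of $x$ and of all answers recorded so far. Each device is queried at most $T$ times. The controller then halts with an output $z\in\{0,1,\perp\}$, where $\perp$ denotes an abort. We place no limit on the sizes of the alphabets or on the running time of the controller. Simultaneous queries can be issued one after another, and a protocol with a longer output can be replaced by the one that outputs only its first bit.

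A set of \emph{quantum devices} is specified by a joint state on $\mathcal H_1\otimes\cdots\otimes\mathcal H_d$ and by quantum instruments. When device $i$ is queried, it applies to $\mathcal H_i$ an instrument that may depend on the query and on its own earlier queries and answers, and it returns the outcome. Entanglement supplied during the protocol can be included in the initial state. A device is \emph{deterministic} if each of its answers is a function of the queries that it has received.

A protocol has \emph{acceptance probability} $p>0$ if there are quantum devices, called the honest devices, for which the output differs from $\perp$ with probability $p$ when $X$ is uniform and independent of the devices.

A protocol is \emph{broken at entropy $k$} if there are deterministic devices, a bit $z$, and a set $\mathcal S\subseteq\{0,1\}^n$ of size $2^k$ such that the output is $z$ for every $x\in\mathcal S$. Otherwise, it is \emph{$k$-sound}. The uniform distribution on $\mathcal S$ has min-entropy $k$, and on this source a broken protocol never aborts and always outputs the same bit. Thus $k$-soundness is implied by the usual definitions of security, such as that in~\cite{CSW}, and lower bounds for $k$-sound protocols apply to all of them.

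\section{Summary of Main Results}\label{sec:main}

\subsection*{Lower Bounds}
Our first bound does not depend on the number of queries.

\begin{theorem}\label{thm:1}
If an $(n,d,T)$ protocol with acceptance probability $p$ is $k$-sound, then
\begin{align*}
2^{d-1}k> n-\log(2/p).
\end{align*}
\end{theorem}
The proof is in Section~\ref{sec:p1}. The second bound depends on $T$ only logarithmically, and it is linear rather than exponential in $d$.

\begin{theorem}\label{thm:2}
If an $(n,d,T)$ protocol with acceptance probability $p$ is $k$-sound, then
\begin{align*}
dk\big(4+\log(1+T/k)\big)\ge n-\log(2/p).
\end{align*}
\end{theorem}
The proof is in Section~\ref{sec:p2}.

We briefly describe the two arguments. In an adaptive protocol the queries are not known until the answers have been chosen, so an attacker cannot first select a convenient set of queries and then answer them. We therefore work with complete runs. Two runs \emph{conflict} if some device gives different answers in them after the same history and query. A set of runs without conflicts can be programmed into deterministic devices, so it suffices to find $2^k$ such runs with the same output bit.

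Give each run the weight equal to its probability under the honest devices, conditioned on its source string. The total weight is $2^n$, while local orthogonality says that any set of pairwise conflicting runs has weight at most one. For Theorem~\ref{thm:1}, we show that if every conflict-free set has at most $\alpha$ runs, then the runs can be partitioned into $\alpha^{2^{d-1}}$ pairwise conflicting sets. For Theorem~\ref{thm:2}, we pair the runs so that the partners separate as early as possible. Optimality of the pairing forces the points of separation to conflict with one another. This produces two heavy families of runs with no conflict between them, and the step is repeated $k$ times.

\subsection*{Classical Simulation}
The attack can be made invisible to the user. Define
\begin{align*}
\Phi=\min\big\{2^{d-1}k,\ dk\big(4+\log(1+T/k)\big)\big\}.
\end{align*}
A \emph{classical model with entropy $k$} consists of a hidden variable $\Lambda$ such that, given each value of $\Lambda$, the devices are deterministic and the source has min-entropy at least $k$.

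\begin{theorem}\label{thm:3}
Fix an $(n,d,T)$ protocol and any quantum devices, let $X$ be uniform and independent of the devices, and suppose that $3\cdot2^{\Phi-n}<1$. Then there is a classical model with entropy $k$ such that
\begin{enumerate}
\item the output of the protocol is a function of $\Lambda$, and
\item the joint distribution of the source and all queries and answers is within total variation distance $3\cdot 2^{\Phi-n}$ of the one obtained with the quantum devices.
\end{enumerate}
\end{theorem}
In particular, the source in this model appears almost uniform to anyone who does not know $\Lambda$. The proof is in Section~\ref{sec:p3}.

\subsection*{Upper Bound for Bell Tests}
The next result limits how far attacks by classical devices can be improved.

\begin{theorem}\label{thm:4}
Let $d$ divide $n$. There is an $(n,d,1)$ protocol that never aborts with suitable quantum devices, and that aborts with probability at least $1-d\,4^{d-1}2^{n/d-k}$ in every classical model with entropy $k$.
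\end{theorem}
The proof is in Section~\ref{sec:p4}. This protocol is only a Bell test. We do not claim that it produces a uniform bit, and its answers are very long.

\subsection*{Consequences}
In items 1 to 3, the acceptance probability is any positive constant.

\noindent 1. By Theorem~\ref{thm:1}, $d\ge 1+\log\big((n-O(1))/k\big)$. No constant number of devices therefore suffices for any $k=o(n)$, or for all constant entropy rates. Two devices cannot extract from all sources of any fixed entropy rate below $1/2$. These statements hold regardless of the number of rounds.

\noindent 2. If $T$ is polynomial in $n$, then Theorem~\ref{thm:2} gives $d=\Omega(n/(k\log n))$. For $k=n^a$ with $0<a<1$, the protocol of~\cite{CSW} runs in polynomial time and uses polynomially many devices. The least number of devices for efficient extraction from such sources is thus $n^{\Theta(1)}$.

\noindent 3. If $T=O(n)$ and $k=\delta n$, then Theorem~\ref{thm:2} gives $d=\Omega\big(1/(\delta\log(2/\delta))\big)$.

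\noindent 4. Let $d=2$ and let $n$ be even. If $k\le n/2-r$ with $r\ge1$, then by Theorem~\ref{thm:3} every adaptive experiment has a classical model with error at most $3\cdot2^{-2r}$. If $k\ge n/2+r$, then the test of Theorem~\ref{thm:4} exposes every classical model except with probability $8\cdot 2^{-r}$. The entropy threshold for bipartite Bell tests is therefore $n/2\pm O(1)$, and neither adaptivity nor additional rounds lower it.

\noindent 5. A two-device protocol for sources with two $n$-bit blocks is proposed in~\cite{Ram}. Its queries are computed from the first block alone, which is assumed only to have min-entropy of order $n^a$. Suppose that $a<1$, that $n$ is large, and that honest devices pass its test with probability at least $2^{-n/2}$. Then Theorem~\ref{thm:1}, applied to the first block, yields deterministic devices that always pass the test on a source with this much entropy. This is not consistent with the lower bound on the entropy of the answers stated in~\cite{Ram}. The discrepancy appears to come from treating one row of a somewhere-random source as nearly uniform after the same devices have seen the earlier rows.

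\section{Proof of Theorem~\ref{thm:1}}\label{sec:p1}
Fix a protocol and its honest devices. The definitions in this section are also used in the next two.

\subsubsection*{Runs and views}
A \emph{run} $\om$ consists of a string $x(\om)$ and the complete sequence of selected devices, queries, and answers that arises on input $x(\om)$ for some choice of the answers. Let $\Omega$ be the finite set of all runs, and let $\Omega_z$ be the set of runs with output $z$. The \emph{view} of device $i$ in $\om$ is the word
\begin{align*}
v_i(\om)=q_1a_1q_2a_2\cdots q_\ell a_\ell\,\langle x(\om)\rangle,\qquad 0\le \ell\le T,
\end{align*}
formed by the queries and answers of that device, followed by an end marker that names the source string. The markers are new symbols, which are used only in the analysis and are counted as queries. No view is a proper prefix of another. Hence two different views have a first difference, which is either at a query or at an answer.

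Two runs \emph{conflict} if for some $i$ their $i$th views first differ at an answer. They are \emph{compatible} if for every $i$ their $i$th views are different and first differ at a query. A set of runs is called conflicting (compatible) if all pairs of distinct members conflict (are compatible).

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Two distinct runs either conflict or are compatible, but not both. If they have the same source string, they conflict.
\item For every compatible set $\mathcal I$ there are deterministic devices such that, for each $\om\in\mathcal I$, the run on input $x(\om)$ is $\om$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The two relations exclude each other by definition. Suppose that $\om\ne\om'$ and $x(\om)=x(\om')$. Since the controller is deterministic, the two runs first differ at an answer of some device $i$. The $i$th views then also first differ at this answer, so the runs conflict. If $x(\om)\ne x(\om')$, then all $d$ pairs of views are different because of the end markers, so one of the two relations holds.

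For part 2, let device $i$ answer the query $q$ after history $g$ with $a$ whenever $gqa$ is a prefix of $v_i(\om)$ for some $\om\in\mathcal I$, and with a fixed symbol otherwise. This is well defined because no two members of $\mathcal I$ conflict. By induction on the steps of the controller, the run on input $x(\om)$ is $\om$.
\end{IEEEproof}

By Lemma~\ref{lem:basic}, a $k$-sound protocol has no compatible set of size $2^k$ in $\Omega_0$ or in $\Omega_1$.

\subsubsection*{Weights}
For $w:\Omega\to[0,\infty)$ and $\mathcal U\subseteq\Omega$, write $w(\mathcal U)=\sum_{\om\in\mathcal U}w(\om)$. We call $w$ \emph{admissible} if $w(\mathcal C)\le1$ for every conflicting set $\mathcal C$. Any nonnegative function bounded above by an admissible function is admissible. Let $w_0(\om)$ be the probability that the run is $\om$ when the input is $x(\om)$ and the devices are honest. Then
\begin{align}
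w_0(\Omega)=2^n,\qquad w_0(\Omega_0)+w_0(\Omega_1)=p\,2^n.\label{eq:total}
\end{align}
The following form of local orthogonality~\cite{LO,CSWgraph} is the only property of quantum mechanics used in the lower bounds.

\begin{proposition}\label{prop:lo}
For any quantum devices, $w_0$ is admissible.
\end{proposition}
A proof for devices with memory is included in the Appendix.

\subsubsection*{Coloring the runs}
The next proof observes that compatibility is an intersection of $d$ comparability graphs. It then follows the argument of Gy\'arf\'as~\cite[Prop.~5.8]{Gyarfas}, which rests on Mirsky's theorem~\cite{Mirsky}.

\begin{proposition}\label{prop:color}
If $w$ is admissible and every compatible subset of $\supp w$ has at most $\alpha$ members, then $w(\Omega)\le\alpha^{2^{d-1}}$.
\end{proposition}

\begin{IEEEproof}
Fix a total order on the query symbols, including the markers. For compatible $\om,\om'$, let $\sigma_i(\om,\om')=+1$ if $v_i(\om)$ has the smaller symbol at the first difference of the $i$th views, and let $\sigma_i(\om,\om')=-1$ otherwise. For each $s\in\{\pm1\}^d$ with $s_1=+1$, write $\om\prec_s\om'$ if the runs are compatible and $\sigma_i(\om,\om')=s_i$ for all $i$. Since $\sigma_i(\om',\om)=-\sigma_i(\om,\om')$, every compatible pair is comparable in one of these $2^{d-1}$ relations.

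Each relation is transitive. Suppose that $\om\prec_s\om'\prec_s\om''$ and fix $i$. Let $b$ be the position at which $v_i(\om)$ and $v_i(\om')$ first differ, and let $c$ be the corresponding position for $v_i(\om')$ and $v_i(\om'')$. Both are query positions. If $b\ne c$, then $v_i(\om)$ and $v_i(\om'')$ first differ at $\min\{b,c\}$, with the same two symbols as the pair that differs there. If $b=c$, then the three symbols at this position are strictly monotone in the direction $s_i$. In both cases, $v_i(\om)$ and $v_i(\om'')$ first differ at a query with sign $s_i$. Hence $\om\prec_s\om''$.

A $\prec_s$-chain is therefore a compatible set. For $\om\in\supp w$, let $L_s(\om)\in[1:\alpha]$ be the size of the longest $\prec_s$-chain in $\supp w$ that ends at $\om$. Color $\om$ by the vector $(L_s(\om))_s$. If $\om\prec_s\om'$, then $L_s(\om)<L_s(\om')$, so compatible runs receive different colors. By Lemma~\ref{lem:basic}, each color class is conflicting and thus has weight at most one. There are at most $\alpha^{2^{d-1}}$ colors.
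\end{IEEEproof}

\subsubsection*{Completion of the proof}
By~\eqref{eq:total}, there is a bit $z$ with $w_0(\Omega_z)\ge p\,2^{n-1}$. The restriction of $w_0$ to $\Omega_z$ is admissible by Proposition~\ref{prop:lo}. If the protocol is $k$-sound, then Proposition~\ref{prop:color} applies to it with $\alpha=2^k-1$, and
\begin{align*}
p\,2^{n-1}\le (2^k-1)^{2^{d-1}}<2^{2^{d-1}k}.
\end{align*}
Taking logarithms proves Theorem~\ref{thm:1}.

The theorem extends, with ``$\ge$'' in place of ``$>$'', to protocols with countable alphabets and no bound on the number of queries. It suffices to apply the argument to finite sets of accepting runs whose total weight approaches $p\,2^n$.

\section{Proof of Theorem~\ref{thm:2}}\label{sec:p2}
We will show that Proposition~\ref{prop:color} can be replaced by the following bound.

\begin{proposition}\label{prop:split}
If $w$ is admissible and $\supp w$ contains no compatible set of size $2^k$, then
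\begin{align*}
w(\Omega)\le\big(16(1+T/k)\big)^{dk}.
\end{align*}
\end{proposition}

Applying this to the restriction of $w_0$ to $\Omega_z$, as above, gives $p\,2^{n-1}\le(16(1+T/k))^{dk}$, which is Theorem~\ref{thm:2}.

We prove Proposition~\ref{prop:split} by repeatedly finding two mutually compatible families of runs. Recursions of this kind are standard in Ramsey theory; see~\cite{APPRS}. The difficulty here is that individual runs may have arbitrarily small weight, so the loss at each step must not depend on the number of runs.

\subsubsection*{Prefixes}
A \emph{prefix} of depth $t=(t_1,\ldots,t_d)\in[0:T]^d$ is a tuple $h=(h_1,\ldots,h_d)$ in which $h_i$ is a word of $t_i$ query--answer pairs. A run \emph{extends} $h$ if its $i$th view begins with $h_i$ for every $i$. The \emph{meet} of two compatible runs is the tuple of longest common initial segments of their views. It is a prefix, because each first difference is at a query. Two prefixes $h,h'$ of the same depth \emph{clash} if, for some $i$, the words $h_i$ and $h_i'$ first differ at an answer. In that case, every run that extends $h$ conflicts with every run that extends $h'$.

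\begin{lemma}\label{lem:split}
Let $0<\theta<1$. Let $w$ be admissible with $W=w(\Omega)\ge2$, and suppose that all runs in $\supp w$ extend a common prefix of depth $s$. Then there are a prefix $h$ of some depth $t\ge s$ and admissible functions $w_1,w_2$ such that
\begin{enumerate}
\item all runs in $\supp w_1\cup\supp w_2$ belong to $\supp w$ and extend $h$,
\item every run in $\supp w_1$ is compatible with every run in $\supp w_2$, and
\item $w_1(\Omega)=w_2(\Omega)\ge\beta$, where
\begin{align*}
\beta=\frac W2\prod_{i=1}^d\frac{(1-\theta)\theta^{t_i-s_i}}{4}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The proof has four steps.

\emph{Step 1: An optimal coupling.} Consider the nonnegative functions $\pi$ on ordered pairs of runs that have both marginals equal to $w$ and vanish on conflicting pairs. They form a compact set, which contains the function supported on the diagonal. Assign the cost $dT+1$ to each pair $(\om,\om)$, and the cost $\sum_i t_i\le dT$ to each compatible pair whose meet has depth $t$. Choose $\pi$ with the least total cost.

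The set $\mathcal D=\{\om:\pi(\om,\om)>0\}$ is conflicting. Otherwise it contains compatible runs $\om,\om'$, and moving a little mass from $(\om,\om)$ and $(\om',\om')$ to $(\om,\om')$ and $(\om',\om)$ preserves the marginals and lowers the cost. Hence the diagonal has mass at most $w(\mathcal D)\le1$, and the compatible pairs have mass at least $W-1\ge W/2$.

\emph{Step 2: Fixing the depth and the orientation.} The meet of each compatible pair in $\supp\pi$ has depth at least $s$ in every coordinate. The numbers $\prod_i(1-\theta)\theta^{t_i-s_i}$ sum to at most one over $t\ge s$. Therefore, for some $t\ge s$, the compatible pairs whose meet has depth $t$ have mass at least $4^d\beta$. Fix this $t$.

Let $\mathcal Q_1,\ldots,\mathcal Q_d$ be sets of query symbols. Call a compatible pair $(\om,\om')$ in $\supp\pi$ \emph{good} if its meet $h$ has depth $t$ and, for every $i$, the symbol following $h_i$ lies in $\mathcal Q_i$ for $v_i(\om)$ and outside $\mathcal Q_i$ for $v_i(\om')$. These two symbols are different. So if the sets are chosen independently and uniformly at random, each pair whose meet has depth $t$ is good with probability $4^{-d}$. Fix sets for which the good pairs have mass at least $\beta$. Let $m(h)$ be the mass of the good pairs with meet $h$, and let $\mathcal P=\{h:m(h)>0\}$.

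\emph{Step 3: The prefixes in $\mathcal P$ clash pairwise.} Suppose that distinct $h,h'\in\mathcal P$ do not clash. Let $(\om,\om')$ and $(\xi,\xi')$ be good pairs with meets $h$ and $h'$, respectively. Compare the $i$th views of $\om$ and $\xi'$.
\begin{itemize}
\item If $h_i\ne h_i'$, then these words first differ at a query. The views first differ at the same query, after fewer than $t_i$ common pairs.
\item If $h_i=h_i'$, then the next symbol lies in $\mathcal Q_i$ for $\om$ and outside $\mathcal Q_i$ for $\xi'$. The views first differ at this query, after exactly $t_i$ common pairs.
\end{itemize}
The first case occurs for at least one $i$. Thus $(\om,\xi')$ is compatible and has cost less than $\sum_it_i$. The same holds for $(\xi,\om')$. Moving a little mass from $(\om,\om')$ and $(\xi,\xi')$ to $(\om,\xi')$ and $(\xi,\om')$ preserves the marginals and lowers the cost, which is a contradiction.

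\emph{Step 4: Renormalization.} For $h\in\mathcal P$, let $\nu(h)>0$ be the largest $w$-weight of a conflicting set of runs that extend $h$. Choose a maximizing set for each $h$. These sets are disjoint, and by Step 3 their union is conflicting. Hence
\begin{align*}
\sum_{h\in\mathcal P}\nu(h)\le1,\qquad\text{while}\qquad\sum_{h\in\mathcal P}m(h)\ge\beta .
\end{align*}
It follows that $m(h)/\nu(h)\ge\beta$ for some $h\in\mathcal P$. Restrict $\pi$ to the good pairs with this meet, divide by $\nu(h)$, and let $w_1$ and $w_2$ be the first and second marginals of the result. Each has total weight $m(h)/\nu(h)$, is supported on runs that extend $h$, and is bounded by $w/\nu(h)$. By the definition of $\nu(h)$, both are admissible. Finally, for every $i$, the symbol following $h_i$ lies in $\mathcal Q_i$ throughout $\supp w_1$ and outside $\mathcal Q_i$ throughout $\supp w_2$. This gives property 2.
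\end{IEEEproof}

\subsubsection*{Iterating the split}
Let $c=2\big(4/(1-\theta)\big)^d$. We claim the following for every $j\ge0$. If $w$ is admissible, all runs in $\supp w$ extend a common prefix of depth $s$, and
\begin{align}
w(\Omega)>c^{\,j}\,\theta^{-\sum_i(T-s_i)},\label{eq:ind}
\end{align}
then $\supp w$ contains a compatible set of size $2^j$.

For $j=0$, the support is nonempty, as required. For $j\ge1$, condition~\eqref{eq:ind} gives $w(\Omega)>c\ge2$, so Lemma~\ref{lem:split} applies and
\begin{align*}
w_1(\Omega)=w_2(\Omega)\ge\frac{w(\Omega)}{c}\,\theta^{\sum_i(t_i-s_i)}>c^{\,j-1}\,\theta^{-\sum_i(T-t_i)}.
\end{align*}
By induction, each of $\supp w_1$ and $\supp w_2$ contains a compatible set of size $2^{j-1}$. By property 2, these sets are disjoint and their union is compatible. This proves the claim.

Now take $j=k$, $s=(0,\ldots,0)$, and $\theta=T/(T+k)$. Under the hypothesis of Proposition~\ref{prop:split},
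\begin{align*}
w(\Omega)&\stackrel{(a)}{\le} c^{\,k}\theta^{-dT}
=2^k\big(4(1+T/k)\big)^{dk}(1+k/T)^{dT}\\
&\stackrel{(b)}{\le}2^k\big(4e(1+T/k)\big)^{dk}
\stackrel{(c)}{\le}\big(16(1+T/k)\big)^{dk},
\end{align*}
where $(a)$ is the contrapositive of the claim, $(b)$ uses $(1+k/T)^T\le e^k$, and $(c)$ holds because $2^{1/d}\cdot4e\le4\sqrt2\,e<16$ for $d\ge2$. This proves Proposition~\ref{prop:split}.

\section{Proof of Theorem~\ref{thm:3}}\label{sec:p3}
Define $w_0$ using the given quantum devices, and start with $r=w_0$. As long as some $\Omega_z$, $z\in\{0,1,\perp\}$, contains a compatible set $\mathcal I\subseteq\supp r$ of size $2^k$, subtract $\min_{\om\in\mathcal I}r(\om)$ from $r$ on $\mathcal I$. Each step shrinks the support of $r$, so the process stops. It yields a decomposition
\begin{align*}
w_0=\sum_\lambda c_\lambda\mathbf 1_{\mathcal I_\lambda}+r,
\end{align*}
where $c_\lambda>0$ and each $\mathcal I_\lambda$ is a compatible set of $2^k$ runs with a common output. The remainder satisfies $0\le r\le w_0$ and is therefore admissible. Propositions~\ref{prop:color} and~\ref{prop:split}, applied to its restriction to each $\Omega_z$, give
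\begin{align*}
\eta:=2^{-n}r(\Omega)\le3\cdot2^{\Phi-n}<1 .
\end{align*}

Let $\Lambda=\lambda$ with probability $c_\lambda2^{k-n}/(1-\eta)$. Given $\Lambda=\lambda$, let the source be uniform on the $2^k$ distinct strings $x(\om)$, $\om\in\mathcal I_\lambda$, and use the deterministic devices of Lemma~\ref{lem:basic} for $\mathcal I_\lambda$. This is a classical model with entropy $k$ in which $\Lambda$ determines the output. Its run has distribution $P'=2^{-n}(w_0-r)/(1-\eta)$. The run in the quantum experiment has distribution $2^{-n}w_0=(1-\eta)P'+2^{-n}r$. The total variation distance between the two is at most $\eta$.

\section{Proof of Theorem~\ref{thm:4}}\label{sec:p4}
Let $M=2^{n/d}$ and write $x=(x_1,\ldots,x_d)\in[1:M]^d$. The controller sends $x_i$ to device $i$. Each pair of devices then plays, in parallel, one parity game for every Kuratowski subgraph of $K_{M,M}$. The connection between such games and nonplanarity is due to Arkhipov~\cite{Arkhipov}.

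\subsubsection*{Construction}
We use the Mermin--Peres square and the Mermin star~\cite{Mermin} in the following form. For $G=K_{3,3}$ and for $G=K_5$, there are Hermitian operators $O_e$ on $\mathbb C^8$ with $O_e^2=I$, one for each edge, and signs $s_u$, one for each vertex, such that
\begin{enumerate}
\item the operators on the edges at any vertex $u$ commute and have product $s_uI$, and
\item $\prod_us_u=-1$.
\end{enumerate}
The same holds for every subdivision of $G$: give each edge the operator of the path on which it lies, and give each new vertex the sign $+1$.

For each pair $i<j$, consider the complete bipartite graph between the queries of device $i$ and those of device $j$. For every subgraph $H$ that is a subdivision of $K_{3,3}$ or $K_5$, fix operators and signs as above. A device whose query is a vertex $u$ of $H$ must report a value $\pm1$ for each edge of $H$ at $u$. Whenever $x_ix_j$ is an edge of $H$, the controller checks that the values reported at $x_i$ have product $s_{x_i}$, that those reported at $x_j$ have product $s_{x_j}$, and that the two values reported for the edge $x_ix_j$ agree. It outputs $0$ if all checks pass, for all pairs and all $H$, and aborts otherwise.

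\subsubsection*{Quantum devices}
For each pair $i<j$ and each $H$, the two devices share a separate maximally entangled state $|\phi\rangle$ on $\mathbb C^8\otimes\mathbb C^8$. Device $i$ jointly measures the operators $O_e$ at its vertex, and device $j$ jointly measures the transposes $O_e^{\mathsf T}$ at its vertex. The product conditions hold by property 1. The values on the common edge agree because $(O_e\otimes O_e^{\mathsf T})|\phi\rangle=|\phi\rangle$. Hence the protocol never aborts.

\subsubsection*{Classical devices}
Fix deterministic devices, and let $\mathcal S$ be the set of inputs on which the protocol does not abort. Let $\Gamma$ be the $d$-partite graph whose $i$th part is the set of queries of device $i$, and whose edges are the pairs $x_ix_j$ with $x\in\mathcal S$.

The subgraph of $\Gamma$ between any two parts is planar. If not, then by Kuratowski's theorem~\cite{Diestel} it contains one of the graphs $H$, and the checks for $H$ pass on all its edges. Since the answer of a device depends only on its own query, each edge of $H$ then has the same value at both endpoints. Multiplying the product conditions over all vertices gives $\prod_us_u=1$, contrary to property 2.

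A bipartite planar graph on $v$ vertices has at most $2v$ edges~\cite{Diestel}. A nonempty set of vertices of $\Gamma$ with $v_i$ vertices in part $i$ therefore spans at most $\sum_{i<j}2(v_i+v_j)=2(d-1)\sum_iv_i$ edges. So it contains a vertex with at most $4(d-1)$ neighbors in the set. By the inequality of arithmetic and geometric means, this vertex lies in at most $4^{d-1}$ members of $\mathcal S$ whose coordinates all belong to the set. Deleting such vertices one at a time, starting from all $dM$ vertices, gives
\begin{align*}
|\mathcal S|\le d\,4^{d-1}M .
\end{align*}
A source of min-entropy $k$ lies in $\mathcal S$ with probability at most $2^{-k}|\mathcal S|$. Averaging over $\Lambda$ completes the proof.

\section{Conclusion}
No constant number of untrusted devices can extract randomness from all weak sources, however the devices are reused and however their answers are fed back. Efficient protocols for min-entropy $n^a$ need polynomially many devices. For the task of ruling out classical devices, the threshold with two devices is half the length of the source, up to an additive constant.

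Two quantitative questions are not settled here. First, when $T$ is exponentially large, our bounds give only about $\log(n/k)$ devices, and we do not know whether a protocol with so many rounds can attain this number. Second, Theorem~\ref{thm:4} certifies that the devices are not classical but does not produce a uniform bit. It remains to decide whether two devices can extract such a bit at every entropy rate above $1/2$.

\appendices
\section{Proof of Proposition~\ref{prop:lo}}
Purify the joint state of the devices. Give each device $T$ ancilla registers and $T$ answer registers $A_1,\ldots,A_T$ in fixed pure states, and let $|\psi\rangle$ be the resulting joint state. By the Stinespring dilation, the instrument that device $i$ applies to its $t$th query $q$, after history $g$, can be implemented by a unitary $U_{gq}$ followed by a measurement of $A_t$ in the standard basis. This unitary acts only on the memory of the device, its $t$th ancilla, and $A_t$. In particular, it does not act on $A_1,\ldots,A_{t-1}$.

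For a history $g=q_1a_1\cdots q_ta_t$ of device $i$, let $R_g$ be the projector onto $A_1=a_1,\ldots,A_t=a_t$, and define
\begin{align*}
V_g=U_{q_1a_1\cdots a_{t-1}q_t}\cdots U_{q_1a_1q_2}U_{q_1},\qquad \Pi^i_g=V_g^\dagger R_gV_g .
\end{align*}
For the empty history, these operators are the identity. The projectors $\Pi^i_g$ have two properties.
\begin{enumerate}
\item $\Pi^i_{gqa}\Pi^i_{gqa'}=0$ for $a\ne a'$, since $V_{gqa}=V_{gqa'}$ and $R_{gqa}R_{gqa'}=0$.
\item $\Pi^i_{gqa}\le\Pi^i_g$, since $R_{gqa}\le R_g$, $V_{gqa}=U_{gq}V_g$, and $U_{gq}$ commutes with $R_g$.
\end{enumerate}

Each measurement projector commutes with all later unitaries of the same device. Hence the operator that device $i$ applies along the history $g$ is $R_gV_g$. Operators of different devices commute, so the order in which the controller interleaves the queries is irrelevant. Since the controller is deterministic, the probability of a run $\om$ on input $x(\om)$ is
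\begin{align*}
w_0(\om)=\langle\psi|\Pi_\om|\psi\rangle,\qquad \Pi_\om=\Pi^1_{g_1}\otimes\cdots\otimes\Pi^d_{g_d},
\end{align*}
where $g_i$ is $v_i(\om)$ without its end marker.

Suppose that $\om$ and $\om'$ conflict. Then, for some $i$, their $i$th views begin with $gqa$ and $gqa'$, where $a\ne a'$. By property 2, the $i$th factors of $\Pi_\om$ and $\Pi_{\om'}$ are bounded by $\Pi^i_{gqa}$ and $\Pi^i_{gqa'}$, and these are orthogonal by property 1. Thus $\Pi_\om\Pi_{\om'}=0$. For a conflicting set $\mathcal C$, the sum $\sum_{\om\in\mathcal C}\Pi_\om$ is therefore a projector, and $w_0(\mathcal C)\le\langle\psi|\psi\rangle=1$.

\end{document}
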